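\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\boH}{{\mathbf H}}
\newcommand{\boR}{{\mathbf R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\tV}{\widetilde V}
\newcommand{\tX}{\widetilde X}
\newcommand{\db}{\bar\partial}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\nobreak\smallskip}

\begin{document}
\title[Logarithmic complexes and non-K\"ahler boundary fibers]
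{Direct image of logarithmic complexes\\
without projectivity along the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We extend M.~Saito's theorem on the direct image of the filtered
logarithmic de Rham complex to proper holomorphic maps which are
projective only outside the boundary divisor. The boundary fibers need
not be bimeromorphic to K\"ahler spaces, and the usual decomposition
theorem can fail. The direct image still has a canonical filtration
whose graded pieces are the de Rham complexes attached to the
variations of Hodge structure, and we determine when it splits. It
always does over a projective base, and over a Stein base if the
boundary has normal crossings. The main step is the constancy of the
logarithmic Hodge numbers in an arbitrary semistable degeneration of
projective manifolds.
\end{abstract}
\maketitle

\centerline{Introduction}

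\bigskip\noindent
Let $f:X\to S$ be a proper surjective holomorphic map of connected
complex manifolds, and let $D\subset S$ be a divisor. Put
$U=S\setminus D$ and $Y=f^{-1}(D)$. We consider the condition

\medskip\noindent
(P)\quad $Y$ is a divisor with normal crossings, $f$ is smooth over
$U$, and there is a line bundle $\cL$ on $X\setminus Y$ which is ample
on the fibers.

\medskip\noindent
The $i$-th cohomology of the fibers is then a polarizable variation of
Hodge structure $(V^i,F)$ on $U$. Let $(M^i,F)$ be the filtered
$\cD_S$-module underlying its direct image by $U\to S$ as a mixed Hodge
module [25]. If $D$ has normal crossings, let $\tV^i$ be the Deligne
extension with residue eigenvalues in $[0,1)$, and let
$\DR_{\log}(\tV^i,F)$ be the complex
$\Omega_S^\bullet(\log D)\otimes\tV^i$ with its Hodge filtration.

M.~Saito [26, Theorem 1] proved that
$\boR f_*(\Omega_X^\bullet(\log Y),F)$ is the direct sum of the
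$\DR(M^i,F)[-i]$ when $f$ is projective over the whole of $S$. These
summands depend only on the family over $U$. We show that they are the
graded pieces of the direct image whatever the fibers over $D$ may be.

\para{Theorem 1.} {\it Assume {\rm(P)}.

{\rm(i)} The direct image has a canonical finite increasing filtration
$L$ such that, in the filtered derived category,
$$
\Gr^L_i\boR f_*(\Omega_X^\bullet(\log Y),F)=\DR(M^i,F)[-i].
$$
If $D$ has normal crossings, the right-hand side is
$\DR_{\log}(\tV^i,F)[-i]$.

{\rm(ii)} The filtration $L$ splits, so that
$$
\boR f_*(\Omega_X^\bullet(\log Y),F)\simeq
\textstyle\bigoplus_i\DR(M^i,F)[-i],
$$
if and only if some $\eta\in\boH^2(X,F^1\Omega_X^\bullet(\log Y))$
restricts to $c_1(\cL)$ on every fiber over $U$. This holds in each of
the following cases:

{\rm(a)} $\cL$ extends to $X$;

{\rm(b)} $S$ is projective;

{\rm(c)} $S$ is Stein and $D$ has normal crossings.}

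\medskip
Case (a) contains Saito's theorem for complex manifolds. By (b) and
(c), the splitting holds over every curve, and it holds locally on $S$
whenever $D$ has normal crossings. It can fail globally, even for a
locally trivial bundle of elliptic curves, see (3.2).

The proof in [26] rests on the decomposition theorem, which is also
known for proper K\"ahler morphisms [27], [19]. Related results for
semistable and log smooth morphisms are due to Steenbrink [28],
Illusie, Kato and Nakayama [15], and Arapura [5]. Their Hodge-theoretic
statements require the degenerate fibers to be K\"ahler or algebraic.
Under (P), however, $Y$ can be a union of Hopf surfaces, and the
decomposition theorem for $\boR f_*\bQ_X$ can be false, see (3.1). We
replace it by the following result. A proper map to a disc $\Delta$ is
called {\it semistable} if its source is smooth, it is smooth over
$\Delta\setminus\{0\}$, and its central fiber is reduced with simple
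normal crossings.

\para{Theorem 2.} {\it Let $f:X\to\Delta$ be proper and semistable,
with central fiber $Y$. Assume that $X_t$ is projective for every
$t\ne0$. Then all the sheaves $R^qf_*\Omega^p_{X/\Delta}(\log Y)$ are
locally free, and the logarithmic Hodge to de Rham spectral sequence of
$Y$ degenerates at $E_1$.}

\medskip
For smooth $f$ this follows from the fact that a limit of projective
manifolds is Moishezon. See Popovici [20], Barlet [6], Rao and Tsai
[23], and, for the statement without auxiliary hypotheses, [21] and
Li [17, Theorem 5.3]. That fact has no analogue for singular $Y$, by
(3.1). Instead, we construct K\"ahler metrics on a sequence of fibers
$X_t$, $t\to0$, which dominate a fixed logarithmic metric and whose
volumes grow at most like a power of $-\log|t|$. The K\"ahler
identities for these metrics then control the cohomology of $Y$.

\para{Corollary 1.} {\it Assume {\rm(P)} and that $D$ has normal
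crossings. Then $R^if_*\cO_X=\Gr_F^0\tV^i$. In particular
$R^if_*\cO_X$ and $R^if_*\omega_X$ are locally free.}

\para{Corollary 2.} {\it Assume {\rm(P)} and that $S$ is projective.
Then the spectral sequence
$H^q(X,\Omega_X^p(\log Y))\Rightarrow H^{p+q}(X\setminus Y,\bC)$
degenerates at $E_1$.}

\medskip
One would also like to replace $c_1(\cL)$ in (P) by a real class which
is K\"ahler on the fibers. We have not been able to do this, see (3.3).

Several ideas are borrowed. The argument on the order of a pole in
(2.2--2.3) extends to singular $Y$ an argument of Li [18, Section 3]
for smooth families. The reduction to small eigenvalues in (2.5) is
modeled on Quillen [22]. In (2.7) we combine the concentration of mass
on the diagonal, due to Demailly and P\u aun [12], with the cut-off
familiar from the Chern--Levine--Nirenberg inequalities [8]. For
$\dim S\ge2$ we use the resolution of foliations of Abramovich, Belotto
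da Silva, Temkin and W\l odarczyk [1]. The use of flattening in (1.3)
follows [3], and the description of torus actions there follows [4].

Section 1 derives Theorem 1 and the corollaries from Theorem 2.
Section 2, which does not depend on Section 1, contains the proof of
Theorem 2. Examples are given in Section 3.

\sect{1. Reduction to semistable families}

\para{1.1. Filtered complexes.}
We work in the derived category of filtered differential complexes. The
de Rham functor identifies it with the derived category of filtered
$\cD$-modules, compatibly with proper direct images [24, 2.2--2.3].
Let $V$ be a polarizable integral variation of Hodge structure on $U$.
The filtered module $(M,F)$ defined as in the introduction is
functorial in $V$. We use three facts from [25], see 2.14 and 3.11
there.

\smallskip\noindent
(1.1.1)\ If $D$ has normal crossings, then
$\DR_{\log}(\tV,F)\to\DR(M,F)$ is a filtered quasi-isomorphism.

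\smallskip\noindent
(1.1.2)\ Let $\pi:S'\to S$ be a projective modification which is an
isomorphism over $U$, with $S'$ smooth. Let $(M',F)$ be the extension
of $V$ to $S'$. Then $\boR\pi_*\DR(M',F)=\DR(M,F)$.

\smallskip\noindent
(1.1.3)\ If $S$ is projective, then
$\boH^a(S,F^p\DR(M))\to H^a(U,V)$ is injective.

\para{1.2. Toroidal orbifolds.}
A {\it toroidal orbifold} $(Z,B)$ is locally the quotient of a toroidal
embedding by a finite group acting freely off the boundary. We regard
its sheaves of logarithmic forms as sheaves on the coarse space, by
taking invariants. Let $\nu:Z'\to Z$ be a proper modification of the
coarse space which is an isomorphism off $B$, with $Z'$ smooth and
$B'=\nu^{-1}(B)$ a divisor with normal crossings. Then
$$
\Omega_Z^p(\log B)=\boR\nu_*\Omega^p_{Z'}(\log B').
\leqno(1.2.1)
$$

Indeed, let $\mu:(Z'',B'')\to(Z',B')$ be a projective morphism of
normal crossing pairs which is a $G$-equivariant unramified Galois
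covering off the boundary. Saito's theorem [26] for $\mu$ gives
$$
(\boR\mu_*\Omega^p_{Z''}(\log B''))^G=\Omega^p_{Z'}(\log B').
$$
Taking $G$ trivial and using Hironaka's Chow lemma [13], we see that
the right-hand side of (1.2.1) does not depend on $\nu$. For a toroidal
embedding we may therefore use a toric resolution, and (1.2.1) follows
from the rationality of toric singularities. For a quotient by $G$,
apply the last formula to an equivariant resolution of the chart which
is projective over $Z'$.

If $Z$ and $Z'$ are toroidal over a disc, then (1.2.1) also holds for
relative forms. This follows by induction on $p$ from the exact
sequences of logarithmic forms
$0\to\Omega^{p-1}_{Z/\Delta}\to\Omega^p_Z\to\Omega^p_{Z/\Delta}\to0$.

\para{1.3. Proposition.} {\it Locally on $S$ there are a projective
modification $\pi:S'\to S$, a proper modification $X'\to X$, and a
compatible map $f':X'\to S'$, with the following properties. Both
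modifications are isomorphisms over $U$. The space $S'$ is smooth and
$D'=\pi^{-1}(D)$ has normal crossings. The pair $(X',f'^{-1}(D'))$ is a
toroidal orbifold, and $f'$ is toroidal and equidimensional.}

\medskip\noindent
{\it Proof.} If $\dim S=1$ we can take $f'=f$. In general put
$d=\dim S$, $n=\dim X-d$, and blow up so that $Y$ has simple normal
crossings. We apply the resolution theorem for totally integrable
foliations [1, Section 1.3] to the fibers of $f$. It gives a proper
modification $X_1\to X$, with $X_1$ a smooth orbifold with normal
crossing boundary $Y_1$, on which the foliation $\cF$ is log smooth and
$\bQ$-monomial. This means that $\cF$ is a subbundle of
$T_{X_1}(-\log Y_1)$, and that in formal coordinates adapted to $Y_1$
it is generated by coordinate vector fields and by diagonal linear
vector fields with rational coefficients. The construction is
functorial for smooth morphisms, so it changes nothing over $U$.

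By Hironaka's flattening theorem [13] and resolution of singularities,
there is $\pi$ as in the statement such that the strict transform of
the coarse space of $X_1$ is flat over $S'$. Let $X'$ be the normalized
strict transform of $X_1$. It is equidimensional over $S'$. It remains
to show that it is toroidal over $S'$, which we check above a chart of
$X_1$ with origin $0$.

Take the frame of $\cF$ dual to $n$ suitable forms among the
$dx_i/x_i$ (boundary coordinates) and $dx_j$ (other coordinates). It
consists of commuting convergent vector fields. A formal change of
coordinates along the leaves identifies it with a system of generators
as above. Hence the diagonal generators have periodic flows, and by
Cartan's linearization we may take the coordinates to be convergent.
Discard the factor on which $\cF$ acts by translations. We are left
with a torus $T$ of some dimension $e$, acting diagonally and
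faithfully on $\bC^{e+d}$, whose orbits are the leaves off the
boundary.

As $f$ is invariant, $f=g\circ m$, where
$m:\bC^{e+d}\to\bC^{e+d}/\!/T$ is the quotient map and $g$ is defined
on a small neighborhood $W$ of $m(0)$. Every orbit in $Z=m^{-1}(W)$
meets the original chart, so we may replace the chart by $Z$. Over $U$
the map $f$ is a submersion whose fibers are locally orbits. A
stabilizer there acts trivially on the tangent space, and is thus
trivial. So over $U$ the map $m$ is a $T$-torsor and $g$ is \'etale.
In particular $T$ acts faithfully on the boundary coordinates. We can
therefore choose, multiplicatively in the character $\chi$, a Laurent
monomial $x^\chi$ of weight $\chi$ in these coordinates.

Let $Z'$ and $W'$ be the normalized strict transforms of $Z$ and $W$
over $S'$. Then $Z'$ is affine over $W'$ and $W'=Z'/\!/T$. The map
$Z'\to W'$ is surjective with fibers of dimension $\ge e$, while the
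fibers of $Z'\to S'$ have dimension $e$. Hence $W'\to S'$ has discrete
fibers, and every boundary divisor $E$ of $Z'$ maps onto a boundary
divisor of $W'$. By Abhyankar's lemma $W'$ is locally a Kummer covering
of $(S',D')$, so it is toroidal. By normality, the functions of weight
$\chi$ on $Z'$ are the $x^\chi h$, where $h$ is meromorphic on $W'$,
holomorphic off the boundary, and
$$
\ord_E(x^\chi)+\ord_E(h)\ge0\quad\text{for all }E.
$$
Here $\ord_E$ restricts to a multiple of a toric valuation of $W'$. So
the functions on $Z'$ are generated over $\cO_{W'}$ by the monomials in
a rational polyhedral cone. Thus $Z'\to W'\to S'$ is toroidal. \qed

\para{1.4. The toroidal case.}
Let $f'$ be as in (1.3), and drop the primes. Write $\Omega^p_{X/S}$
for the relative logarithmic forms. We first show that
$R^qf_*\Omega^p_{X/S}$ is locally free.

After a local Kummer covering of $S$ and normalization, $f$ is flat
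with reduced fibers [2, Proposition 5.1]. The original direct images
are the Galois invariants of the new ones, so we may assume that we are
in this situation. Then $\boR f_*\Omega^p_{X/S}$ is perfect and
commutes with base change. Given $s\in S$, choose an arc $\Delta\to S$
through $s$ which maps the punctured disc into $U$. The pull-back of
$f$ is toroidal with reduced fibers [2, Lemma 6.2]. After
reparametrizing the arc, it has a semistable modification [16]. By
(1.2) and Theorem 2, the derived restriction of
$\boR f_*\Omega^p_{X/S}$ to the arc has free cohomology. So the
cohomology of its fiber at $s$ has the generic dimension in each
degree. This proves local freeness.

The relative Hodge to de Rham spectral sequence degenerates over $U$,
hence everywhere. Thus $\cH^i=R^if_*\Omega^\bullet_{X/S}$ is locally
free and filtered by subbundles. On the Kummer covering, the residues
of its Gauss--Manin connection are nilpotent, as we see by restricting
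to arcs [28]. Taking invariants, we get $(\cH^i,F)=(\tV^i,F)$.

Let $K$ and $K_{\rm rel}$ be the direct images of the Godement
resolutions of $\Omega_X^\bullet(\log Y)$ and $\Omega^\bullet_{X/S}$.
Let $G$ be the filtration of $K$ by the number of factors coming from
$\Omega^1_S(\log D)$, so that
$\Gr_G^jK=\Omega^j_S(\log D)\otimes K_{\rm rel}[-j]$. The
$\cO_S$-modules
$$
L_iK^m=\{a\in G^{m-i}K^m: da\in G^{m-i+1}K^{m+1}\}
$$
form subcomplexes. By d\'ecalage [11, 1.3.3] there is a natural
quasi-isomorphism
$$
\Gr^L_iK\to\DR_{\log}(\tV^i)[-i].
\leqno(1.4.1)
$$
Since $(K_{\rm rel},F)$ is strict, this construction commutes with
$\Gr_F$. Hence (1.4.1) is a filtered quasi-isomorphism.

\para{1.5. Proof of Theorem 1\,(i).}
We must show that the complex of filtered $\cD_S$-modules corresponding
to $\boR f_*(\Omega^\bullet_X(\log Y),F)$ is strict, with cohomology
modules $(M^i,F)$. Then $L$ is its filtration by truncation. An
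isomorphism with $M^i$ extending the given one over $U$ is unique, so
the assertion is local on $S$.

Take $f'$ as in (1.3), with boundary $Y'$. Applying (1.2.1) to a common
resolution of $X$ and $X'$, we get
$$
\boR f_*(\Omega^\bullet_X(\log Y),F)=
\boR\pi_*\boR f'_*(\Omega^\bullet_{X'}(\log Y'),F).
$$
By (1.4.1), (1.1.1) and (1.1.2), the right-hand side has a finite
filtration with graded pieces $\DR(M^i,F)[-i]$. These correspond to
single filtered modules placed in increasing degrees, which gives the
assertion. The last statement in (i) is (1.1.1). \qed

\para{1.6. Proof of Theorem 1\,(ii) and the corollaries.}
Suppose $\eta$ exists. Cup product with $\eta$ is an endomorphism of
the direct image which raises the degree by $2$ and $F$ by $1$. Its
action on the $M^i$ is determined by its restriction to $U$, where it
is the Lefschetz operator of $\cL$. By the hard Lefschetz theorem on
the fibers and the functoriality in (1.1), the maps
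$\eta^k:(M^{n-k},F)\to(M^{n+k},F)(k)$ are filtered isomorphisms.
Deligne's criterion [10], applied to graded modules over the Rees ring
of $\cD_S$ as in [26, 1.4], splits $L$.

The class $c_1(\cL)$ defines a morphism $\bQ(-1)\to V^2$ of variations,
hence an element $c\in\boH^0(S,F^1\DR(M^2))$. If $L$ splits, then $c$
lifts to a class $\eta$ as required.

In case (a), take the Chern class of the extension. In case (b), the
spectral sequence of $L$ on $F^1$ has
$E_2^{a,b}=\boH^a(S,F^1\DR(M^b))$. By (1.1.3) this injects into the
$E_2$-term of the Leray spectral sequence of $X\setminus Y\to U$, which
degenerates [10]. So the first one degenerates too, and $c$ lifts.

Applying $\Gr_F^0$ to (i) gives Corollary 1, the statement on
$\omega_X$ following by relative duality. In case (c), the image of
$c_1(\cL)\in\boH^2(X,\Omega_X^\bullet(\log Y))$ in
$H^2(X,\cO_X)=\Gamma(S,R^2f_*\cO_X)$ vanishes over $U$. By Corollary 1
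it is zero, so $c_1(\cL)$ lifts to $F^1$. Finally, Corollary 2 follows
from case (b) and (1.1.3). \qed

\sect{2. Semistable limits of projective manifolds}

\para{2.1. Notation.}
Let $f$ be as in Theorem 2. We may assume that the fibers are connected
of dimension $n\ge1$. We shrink $\Delta$ freely, so that $X$ retracts
onto $Y=\bigcup Y_i$. Put $dd^c=\frac i\pi\partial\db$ and
$$
t=e^\tau,\qquad \tau=-R+i\vartheta.
$$
Let $\tX$ be the pull-back of $X$ to the $\tau$-half-plane, with fibers
$X_\tau$. Estimates are made over a sector
$\Sigma=\{R>R_0,\ |\vartheta|<\varepsilon_0R\}$, which may also be
shrunk. The letters $A,C$ denote constants independent of $\tau$, which
may change from line to line. {\it Polynomially bounded} means
$O(R^A)$.

Near a point of $Y$ we have $t=z_1\cdots z_k$, and we use the
coordinates
$$
(\tau,x)=(\tau,\log z_2,\dots,\log z_k,z_{k+1},\dots,z_{n+1}).
$$
After a translation and a fixed dilation of $x$, every point of $\tX$
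is the center of such a chart containing $\{|x|\le4\}$. The transition
maps have uniformly bounded derivatives of each order. The fiber
$X_\tau$ is covered by $O(R^n)$ of the balls $\{|x|<1/2\}$, with
bounded overlaps. Fix a Hermitian metric $\gamma$ on $T_X(-\log Y)$.
In these charts it is uniformly equivalent to the Euclidean metric and
has bounded derivatives.

A Hermitian line bundle on $\tX|_\Sigma$ is called {\it tame} if its
curvature form and each of its derivatives are polynomially bounded in
these charts. It then has, in each chart, a holomorphic frame $e$ such
that $\log|e|$ and each of its derivatives are polynomially bounded.

\para{2.2. Lemma.} {\it Let $\beta$ be a smooth $(0,1)$-form on $X$
with $\db\beta$ divisible by $t$. Assume that for every $\lambda$ with
$|\lambda|=1$ there are a sequence $t\to0$, smooth functions $\phi_t$
on $X_t$, and smooth real $(1,1)$-forms $\zeta_t$ on $X$ converging
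uniformly to $\Rea(\lambda\partial\beta)$, such that
$$
dd^c\phi_t+\zeta_t\ge-|t|^{1/2}\gamma\quad\text{on }X_t.
$$
Then the class of $\beta$ in $H^1(Y,\cO_Y)$ lifts to $H^1(X,\cO_X)$.}

\medskip\noindent
{\it Proof.} Let $\ell_j$ be the logarithm of the norm of the canonical
section of $\cO(Y_j)$, for smooth metrics with $\sum\ell_j=\log|t|$.
Then $dd^c\ell_j=[Y_j]-\Theta_j$ with $\sum\Theta_j=0$. On a compact
connected manifold, a Bott--Chern class is zero if both it and its
negative are pseudoeffective, by the maximum principle. We deduce:

\smallskip\noindent
(2.2.1)\ If $\sum b_j\Theta_j$ is pseudoeffective on every $Y_i$, then
all the $b_j$ are equal.

\smallskip\noindent
Indeed, on $Y_i$ this class is that of
$\sum_{j\ne i}(b_j-b_i)[Y_i\cap Y_j]$. If $b_i$ is maximal, it follows
that $b_j=b_i$ whenever $Y_j$ meets $Y_i$, and $Y$ is connected.

Cover $Y$ by the interiors of finitely many closed polydiscs on which
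$t=z_1\cdots z_k$. Put $K_i=\{\ell_j\ge-C_0\text{ for all }j\ne i\}$.
For $C_0$ large, $\bigcup K_i$ contains every point of these polydiscs
at which all but one of $|z_1|,\dots,|z_k|$ are maximal. Normalize
$\phi_t$ so that the numbers
$a_i=R^{-1}\max_{K_i\cap X_t}\phi_t$ have maximum $0$, and put
$$
\Lambda=\max(1,\max|a_i|),\qquad
\psi_t=\Lambda^{-1}\bigl(\phi_t+\textstyle\sum a_j\ell_j\bigr).
$$
On $K_i\cap X_t$ we have $\ell_i=-R+O(1)$ and $\ell_j=O(1)$ for
$j\ne i$. Hence $\max_{K_i\cap X_t}\psi_t=O(1)$. In each polydisc the
function
$$
\psi_t+C|z|^2+C|t|^{1/2}\textstyle\sum_{a\le k}\log^2|z_a|
$$
is plurisubharmonic on $X_t$, and the added terms are bounded. By the
maximum principle on the annuli $z_az_b={\rm const}$, its maximum is
attained in $\bigcup K_i$. So $\psi_t\le C$ on all of $X_t$.

Pass to a subsequence such that $1/\Lambda\to\mu$ and
$a_j/\Lambda\to b_j$. Near the connected manifold
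$Y_i^\circ=Y_i\setminus\bigcup_{j\ne i}Y_j$ the map $f$ is a
submersion. By compactness of families of quasi-plurisubharmonic
functions, a further subsequence of $\psi_t$ converges in
$L^1_{\rm loc}$ to a function $\psi_i\not\equiv-\infty$ on $Y_i^\circ$.
This function is bounded above, so it extends to $Y_i$, and
$$
dd^c\psi_i+\mu\Rea(\lambda\partial\beta)+\textstyle\sum b_j\Theta_j\ge0
\quad\text{on }Y_i.
$$
If $\mu=0$, then $\max b_j=0$ and $\min b_j=-1$, contradicting (2.2.1).
Thus for every $\lambda$ there are real numbers $b_j(\lambda)$ such
that $\Rea(\lambda\partial\beta)+\sum b_j(\lambda)\Theta_j$ is
pseudoeffective on all the $Y_i$. By (2.2.1) the classes for $\lambda$
and $-\lambda$ add up to zero, so both vanish. Taking $\lambda=1$ and
$\lambda=\sqrt{-1}$, we get
$$
\partial\beta|_{Y_i}=\Theta|_{Y_i}+\partial\db g_i,
$$
where $\Theta$ is a complex linear combination of the $\Theta_j$,
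independent of $i$, and $g_i$ is smooth.

The function $g_i-g_j$ is pluriharmonic on $Y_i\cap Y_j$, hence locally
constant. So the forms $\beta_i=\beta|_{Y_i}-\db g_i$ agree on the
intersections, and $d\beta_i=\Theta|_{Y_i}$. Families of forms agreeing
on the intersections compute $H^\bullet(Y,\bC)=H^\bullet(X,\bC)$. Hence
there is a $1$-form $\kappa$ on $X$ with $d\kappa=\Theta$ such that
each $\kappa|_{Y_i}-\beta_i$ is exact. Then $\kappa^{0,1}$ is
$\db$-closed, and has the same class as $\beta$ in each
$H^1(Y_i,\cO)$. By the Mayer--Vietoris spectral sequence, the kernel of
$H^1(Y,\cO)\to\bigoplus H^1(Y_i,\cO)$ comes from locally constant
cocycles, hence from $H^1(Y,\bC)=H^1(X,\bC)$. The lemma follows. \qed

\para{2.3. Proposition.} {\it There is a tame line bundle $\cL$ which
is very ample on $X_\tau$ for all $\tau$ outside a discrete set.}

\medskip\noindent
{\it Proof.} Some class $c\in H^2(\tX,\bZ)$ is ample on uncountably
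many fibers. Its image in the vector bundle $R^2f_*\cO_{\tX}$ then
vanishes. So $c$ is the class of a line bundle, and it is ample on the
fibers outside a discrete set. It is enough to represent $c$ by a
closed real $(1,1)$-form with polynomially bounded derivatives. Such a
form is the curvature of a line bundle, and a power of this bundle will
do.

Let $E^\bullet$ be the complex of global forms generated locally by the
smooth forms on $X$ and by $\log|z_a|$, $dz_a/z_a$,
$d\bar z_a/\bar z_a$ for $a\le k$. By Burgos [7], it computes
$H^\bullet(X\setminus Y,\bC)$, and $(E^{0,\bullet},\db)$ computes
$H^\bullet(X,\cO_X)$. Since the monodromy is unipotent, $E^\bullet[\tau]$
computes $H^\bullet(\tX,\bC)$, as in [28, Section 2]. This complex is
stable under conjugation, and its elements have polynomially bounded
derivatives. Represent $c$ by a real form $\alpha\in E^2[\tau]$, and
write $\alpha^{0,2}=\sum\tau^j\alpha_j$. The $\alpha_j$ are
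$\db$-closed and define classes
$a_j\in H^2(X,\cO_X)=\Gamma(\Delta,R^2f_*\cO_X)$. Since
$\sum\tau^ja_j=0$ for all determinations of $\tau$, the $a_j$ are
torsion.

Let $N\ge0$ be minimal with $t^Na_j=0$ for all $j$. If $N=0$, then
$\alpha^{0,2}=\db\kappa$ with $\kappa\in E^{0,1}[\tau]$, and
$\alpha-d(\kappa+\bar\kappa)$ is the required form.

Suppose $N>0$, and let $m$ be the largest index with
$t^{N-1}a_m\ne0$. Put $N_j=N$ for $j\le m$ and $N_j=N-1$ for $j>m$. We
can write $\alpha_j=\db(t^{-N_j}\beta_j+\beta'_j)$, where $\beta_j$ and
$t^{-N_j}\db\beta_j$ are smooth on $X$ and $\beta'_j\in E^{0,1}$. Put
$$
\kappa=\textstyle\sum\tau^j(t^{-N_j}\beta_j+\beta'_j),\qquad
\theta=\alpha-d(\kappa+\bar\kappa).
$$
Then $\theta$ is a closed real $(1,1)$-form representing $c$. On
$X_\tau$ we have
$$
\tfrac12|t|^N|\tau|^{-m}\theta=
-\Rea\Bigl(e^{-iN\vartheta}\sum_{j\le m}\frac{\tau^j}{|\tau|^m}\,
\partial\beta_j\Bigr)+O(|t|R^A),
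$$
where the error is measured with $\gamma$. If $c$ is ample on $X_\tau$,
the left-hand side becomes positive after adding some $dd^c\phi$. Let
$R\to\infty$ while $\vartheta$ tends to an arbitrary limit. We see that
(2.2) applies to $\beta_m$. But the connecting map
$H^1(Y,\cO_Y)\to H^2(X,\cO_X)$ sends the class of $\beta_m$ to
$t^{N-1}a_m\ne0$, which is a contradiction. \qed

\para{2.4. Almost subharmonic functions.}
Let $u$ be a real function defined on $\Sigma$ outside a discrete set.
We call it {\it almost subharmonic} if there is $A$ such that, on every
disc $|\tau-\tau_0|<R^{-A}$, it differs by at most $R^A$ from a
subharmonic function. Here $R$ is taken at $\tau_0$. Sums of such
functions are again of this kind, and so is any smooth function with
polynomially bounded Laplacian. We need two properties.

\smallskip\noindent
(2.4.1)\ There is a holomorphic $g\not\equiv0$ on $\Sigma$ with
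$\int_\Sigma|g|^2e^{-2u-R^A}<\infty$.

\smallskip\noindent
(2.4.2)\ If $u\le0$, there is a sequence $\tau$ with $R\to\infty$,
avoiding any given discrete set, along which $u\ge-R^A$.

\smallskip
To prove them, choose a locally finite family of these discs such that
the concentric discs of a quarter of the radius cover $\Sigma$. On each
disc subtract $4R^{3A}|\tau-\tau_0|^2$ from the subharmonic function,
and take the maximum of the resulting functions. None of them attains
the maximum near the boundary of its own disc. So the maximum has
Laplacian $\ge-CR^{3A}$. Adding a power of $R$, we get a subharmonic
function $\tilde u$ with $|u-\tilde u|$ polynomially bounded. Now
(2.4.1) follows from the H\"ormander--Bombieri theorem
[14, Theorem 4.4.4].

For (2.4.2), take discs $D_j$ with center $-q^j$ and radius
$\varepsilon q^j$, where $\varepsilon$ is small and $q>1$ is so close
to $1$ that $D_{j+1}\subset2D_j\subset\Sigma$ for large $j$. On $2D_j$
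we have $\tilde u\le m_j:=Cq^{jA}$. The mean of $m_j-\tilde u$ over
$D_{j+1}$ is at most $4$ times its mean over $2D_j$, hence at most $4$
times its mean over $D_j$. By induction the mean of $\tilde u$ over
$D_j$ is at least $-C^j$, and $C^j$ is a fixed power of $q^j$. This
proves (2.4.2).

\para{2.5. Small eigenvalues.}
Let $\cK^\bullet$ be a finite complex of direct sums of tame line
bundles, with holomorphic differential of bounded norm. Let $Q_\tau$ be
the total differential of its Dolbeault complex on $X_\tau$, and use
the $L^2$-norms given by $\gamma$. Outside the discrete set where the
cohomology jumps, put
$$
u^m(\tau)=\textstyle\sum_\sigma\log\min(1,\sigma)\le0.
$$
Here $\sigma$ runs over the nonzero singular values of $Q_\tau$ on the
forms of total degree $m$.

\para{Lemma.} {\it The functions $u^m$ are almost subharmonic. If
$\cK^\bullet=\cL$ and $e$ is a holomorphic frame of $\det f_*\cL$ with
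its $L^2$-norm, then $u^0-\log|e|$ is also almost subharmonic.}

\medskip\noindent
{\it Proof.} In the unitary frames attached to the charts, the
coefficients of $Q_\tau$ have polynomially bounded derivatives. For the
differential of $\cK^\bullet$ this follows from Cauchy's estimates on
balls of radius $R^{-A}$. Hence the constants in the elliptic estimates
for $\Box_\tau=Q_\tau Q_\tau^*+Q_\tau^*Q_\tau$ are polynomially
bounded. In particular $\sup|a|\le R^A\|a\|$ on the span of the
eigenforms with eigenvalue below a fixed constant. Since the volume is
$O(R^n)$, this span has polynomially bounded dimension.

Fix $\tau_0$ and put $Z=X_{\tau_0}$. Let $\chi_\alpha$ be a partition
of unity on $Z$, with bounded derivatives, subordinate to the charts
$x_\alpha$. For $z\in Z$, the equation
$$
\textstyle\sum_\alpha\chi_\alpha(z)\,(dx_\alpha)_z^{-1}
\bigl(x_\alpha(y)-x_\alpha(z)\bigr)=0\quad\text{in }T_zZ
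$$
defines a holomorphic disc of points $y\in\tX$ through $z$,
parametrized by $\tau$. These discs give diffeomorphisms $Z\to X_\tau$
which are holomorphic in $\tau$. We trivialize each line bundle along
the discs by averaging, with weights $\chi_\alpha(z)$, the
trivializations given by its local frames. This is possible for
$|\tau-\tau_0|<R^{-A}$. We identify $T^{0,1}X_\tau$ with $T^{0,1}Z$ by
projection. Then $Q_\tau=Q+B_\tau$ acts on a fixed space of forms,
where $Q=Q_{\tau_0}$. The first order operator $B=B_\tau$ is
holomorphic in $\tau$, with coefficients $O(R^A|\tau-\tau_0|)$. The
norms change by a factor at most $2$.

Let $P$ be the spectral projector of $\Box=\Box_{\tau_0}$ for $[0,1]$,
let $H$ be its image, and put $h=Q^*\Box^{-1}(1-P)$. Then
$1-P=Qh+hQ$. By G\aa rding's inequality, $Bh$ and $B|_H$ have norm at
most $1/2$ on a disc $|\tau-\tau_0|<R^{-A}$. The operator $1+Bh$ is
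then invertible and elliptic of order $0$, so $J=(1+Bh)^{-1}$ preserves
smooth forms. Put
$$
d_\tau=(Q+PJB)|_H,\quad \iota=(1-hJB)|_H,\quad p=PJ,\quad h'=hJ.
$$
These operators are holomorphic in $\tau$ and bounded by a constant.
By the homological perturbation lemma [9], $d_\tau^2=0$, the maps
$\iota$ and $p$ are morphisms of complexes between $(H,d_\tau)$ and the
Dolbeault complex, and
$$
p\iota=1,\qquad ph'=0,\qquad 1-\iota p=Q_\tau h'+h'Q_\tau.
$$

So, up to a uniform equivalence of norms, the Dolbeault complex is the
direct sum of $(H,d_\tau)$ and a complex with a bounded contraction.
The nonzero singular values of the second summand are bounded below by
a positive constant. By the min-max principle and the bound on the
number of small eigenvalues,
$$
u^m(\tau)=\log\bigl|\textstyle\bigwedge^{\rho}d^m_\tau\bigr|+O(R^A),
$$
where $\rho$ is the generic rank of $d^m_\tau$. The first term is the
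logarithm of the norm of a holomorphic vector, so it is subharmonic.

For the second assertion, $p$ maps a frame of $f_*\cL$ to independent
holomorphic sections of $\ker d^0_\tau$, which generate it for general
$\tau$. Their exterior product $pe$ has norm comparable to $|e|$. It
trivializes the determinant of the quotient of $H^0$ by these sections.
In this trivialization $\bigwedge^\rho d_\tau^0$ is a holomorphic
vector of norm $|\bigwedge^\rho d^0_\tau|/|pe|$. The assertion
follows. \qed

\para{2.6. Proposition.} {\it There are a sequence $\tau$ with
$R\to\infty$ and projective embeddings $s=(s_0,\dots,s_r)$ of $X_\tau$
by $\cL$ with the following property. In each chart, for a suitable
frame of $\cL$,
$$
|s|\le1,\qquad
|s\wedge\partial_1s\wedge\dots\wedge\partial_ns|\ge e^{-K}
\quad\text{on }\{|x|<4\},\quad\text{where }K=R^A.
$$}

\noindent
{\it Proof.} Let $r+1$ be the rank of $f_*\cL$. In a product
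neighborhood of a smooth point of $Y$, choose constant sections
$\xi_0,\dots,\xi_r$ of $f$ such that the evaluation
$f_*\cL\to\bigoplus\xi_i^*\cL$ is generically bijective. Its norm is at
most $e^{R^A}$. Contraction with the evaluations gives maps
$$
\det f_*\cL\otimes\textstyle\bigotimes_{i\ne j}\xi_i^*\cL^{-1}
\longrightarrow f_*\cL\qquad(0\le j\le r)
$$
of norm at most $e^{R^A}$, whose images generically span $f_*\cL$. If
$e$ is a frame of the source on $\Sigma$, then $u^0-\log|e|$ is almost
subharmonic by (2.5) and tameness. Since $u^0\le0$, (2.4.1) gives
$g\not\equiv0$ with $\int|ge|^2e^{-R^A}<\infty$. Let $s_j$ be the image
of $ge$. The mean value inequality in the charts gives
$|s_j|\le e^{R^A}$ on $\tX|_\Sigma$. Outside a discrete set the $s_j$
form a basis of $H^0(X_\tau,\cL)$ and embed $X_\tau$.

The components $w_1,\dots,w_l$ of
$s\wedge\partial_1s\wedge\dots\wedge\partial_ns$ are sections of the
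tame bundle $\cN=\Omega^n_{X/\Delta}(\log Y)\otimes\cL^{n+1}$.
Multiplying its metric by $e^{-R^A}$ keeps it tame and makes
$|w|\le1$. Apply (2.5) to the Koszul complex
$\cK^{-j}=\bigwedge^j\bC^l\otimes\cN^{-j}$ of $w$, which is acyclic on
the fibers embedded by $s$. By (2.4.2) applied to $\sum_mu^m$, there is
a sequence of such fibers on which $\Box_\tau\ge e^{-R^A}$.

The section $1$ of $\cK^0$ is closed. So $a=Q_\tau^*\Box_\tau^{-1}1$
satisfies $Q_\tau a=1$, $Q_\tau^*a=0$ and $\|a\|\le e^{R^A}$. The
elliptic estimates give $\sup|a|\le e^{R^A}$. The component of
$Q_\tau a=1$ in the smooth sections of $\cK^0$ reads $\sum w_ja_j=1$.
Hence $|w|\ge e^{-R^A}$ everywhere on $X_\tau$. It remains to multiply
the frames of (2.1) by constants. \qed

\medskip
The bound $e^{-K}$ may be much smaller than any power of $|t|$. The
next step removes the exponential.

\para{2.7. Proposition.} {\it Along the sequence of {\rm(2.6)} there
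are K\"ahler forms $\omega\ge\gamma$ on $X_\tau$ with
$\int_{X_\tau}\omega^n\le R^A$.}

\medskip\noindent
{\it Proof.} Put $\omega_0=dd^c\log|s|^2$. Its volume does not depend
on $\tau$. Fix a chart, and write $s(y)$ for the vector in (2.6) on
$B=\{|y|<3\}$. Put $\delta=e^{-5K}$ and $\beta=dd^c|y|^2$. On
$X_\tau\times B$ consider
$$
G(x,y)=\log\Bigl(\frac{|s(x)\wedge s(y)|^2}{|s(x)|^2}+\delta^2\Bigr),
\qquad \Omega=\omega_0+dd^cG,
$$
where $\omega_0$ is pulled back from the first factor. Then $\Omega\ge0$
and $-10K\le G\le1$. Let $G'$ be the regularized maximum of $G+|y|^2$
and $11K(|y|^2-2)$. It equals the first function for $|y|\le1$ and the
second for $|y|\ge2$, and $\omega_0+dd^cG'\ge0$. Integrating along $B$,
we get a smooth closed semipositive $(1,1)$-form
$$
\omega'=\int_B(\omega_0+dd^cG')^{n+1}\quad\text{on }X_\tau.
$$
As $G'-11K(|y|^2-2)$ has compact support, $\omega'$ is cohomologous to
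$\int_B(\omega_0+11K\beta)^{n+1}=CK^n\omega_0$. Moreover
$$
\omega'\ge\int_{|y|\le1}\Omega^n\wedge\beta.
\leqno(2.7.1)
$$

We claim that $\omega'\ge C^{-1}\gamma$ on the ball $|x|\le1/2$ of the
chart. Fix such a point $x_0$ and a unit vector $v$. By (2.6) and
Cauchy's estimates, $|s(x_0)|\ge e^{-K}/C$, and the linear map
$I=|s(x_0)|^{-1}s(x_0)\wedge ds_{x_0}$ has all its singular values
$\ge e^{-K}/C$. Choose $T\in GL_n(\bC)$ such that $IT$ is an isometry.
Then $\|T\|\le Ce^K$. Put $\rho=e^{-3K}$, and restrict to the
submanifold parametrized by
$$
x=x_0+\rho\sigma v,\qquad y=x+\delta Tw,\qquad |\sigma|,|w|<2.
$$
By Taylor's formula,
$$
\frac{s(x)}{|s(x_0)|}=\frac{s(x_0)}{|s(x_0)|}+O(e^{-K}),\qquad
\frac{s(x)\wedge s(y)}{\delta|s(x_0)|}=ITw+O(e^{-K}).
$$
All terms are holomorphic in $(\sigma,w)$, so the estimates also hold
for the derivatives on $|\sigma|,|w|\le1$. There we get
$$
\Omega=dd^c\log(1+|w|^2)+O(e^{-K}),\qquad
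\beta=\rho^2\bigl(dd^c|\sigma|^2+O(e^{-K})\bigr),
$$
the second because $\delta\|T\|/\rho=O(e^{-K})$. For large $K$ it
follows that
$$
\Omega^n\wedge\beta\ge C^{-1}\,dd^c|\rho\sigma|^2\wedge(dd^c|w|^2)^n.
$$
Integrating over $|w|\le1$ at $\sigma=0$ and using (2.7.1) proves the
claim.

Sum the forms $\omega'$ over the $O(R^n)$ charts and multiply by a
constant. We obtain a K\"ahler form $\omega\ge\gamma$ whose class is a
polynomially bounded multiple of $[\omega_0]$. \qed

\para{2.8. Proof of Theorem 2.}
Put $\Omega^p_Y=\Omega^p_{X/\Delta}(\log Y)\otimes\cO_Y$. Let
$\cA^{p,q}$ be the space of smooth $(0,q)$-forms on $X$ with values in
$\Omega^p_{X/\Delta}(\log Y)$. The double complex $\cA/t\cA$ gives the
spectral sequence
$$
E_1^{p,q}=H^q(Y,\Omega_Y^p)\Longrightarrow
\boH^{p+q}(Y,\Omega^\bullet_Y).
$$
The dualizing sheaf of $Y$ is $\Omega_Y^n$. Serre duality between
$H^q(Y,\Omega^p_Y)$ and $H^{n-q}(Y,\Omega^{n-p}_Y)$ is given by the
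wedge product followed by the trace
$$
\phi\longmapsto\textstyle\sum_i\int_{Y_i}\phi=
\lim_{t\to0}\int_{X_t}\phi\qquad(\phi\in\cA^{n,n}).
$$
The limit exists by dominated convergence, since the poles of $\phi$
occur only in the holomorphic differentials.

Every differential $d_r$, $r\ge1$, has values represented by forms
$\partial a$ with $\db\partial a\in t\cA$. So, for degeneration, it is
enough to show that such a form is zero in $E_1$. Let
$a\in\cA^{p-1,q}$. By duality we must prove that
$\int_{X_t}\partial a\wedge b\to0$ whenever $b\in\cA^{n-p,n-q}$ and
$\db b\in t\cA$. We may take the limit along the sequence of (2.7).

Use the K\"ahler metric $\omega$ of (2.7). Every element of $\cA$ is
bounded with respect to $\gamma$. Since $\omega\ge\gamma$ and the
volume is at most $R^A$, its $L^2$-norm for $\omega$ is $O(R^A)$. Let
$P$ be the spectral projector of the $\db$-Laplacian $\Box$ for
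$[0,|t|]$, and put $h=\db^*\Box^{-1}(1-P)$. Then
$$
b=Pb+\db hb+h\db b,\qquad \|h\|\le|t|^{-1/2}.
$$
By the K\"ahler identities $\Box$ is also the $\partial$-Laplacian, so
$\|\partial Pb\|\le|t|^{1/2}\|b\|$. Stokes' theorem now gives
$$
\Bigl|\int_{X_t}\partial a\wedge b\Bigr|\le
|t|^{1/2}\|a\|\,\|b\|+|t|^{-1/2}
\bigl(\|\db\partial a\|\,\|b\|+\|\partial a\|\,\|\db b\|\bigr).
$$
The right-hand side is $O(|t|^{1/2}R^A)$, which tends to $0$. So the
spectral sequence degenerates.

For any proper semistable family, $\boH^i(Y,\Omega_Y^\bullet)$ has the
same dimension as $H^i(X_t,\bC)$ [28, Section 2]. Therefore
$$
\textstyle\sum_{p+q=i}\dim H^q(Y,\Omega^p_Y)=
\sum_{p+q=i}h^{p,q}(X_t).
$$
By semicontinuity the two sums agree term by term. Local freeness then
follows from Grauert's theorem. \qed

\sect{3. Examples}

\para{3.1. Hopf surfaces in the boundary.}
Let $B$ be the blow-up of $\bP^1\times\Delta$ at a point of the central
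fiber, and let $C_1,C_2$ be the two components of the new central
fiber. Let $X$ be the quotient of the complement of the zero section in
$\cO_B(C_1)$ by multiplication by $2$. Then $f:X\to\Delta$ is
semistable, and
$$
X\setminus Y=\bP^1\times(\bC^*/2^{\bZ})\times(\Delta\setminus\{0\}).
$$
So (P) holds and the filtration $L$ splits.

The bundle $\cO_B(C_1)$ has degree $-1$ on $C_1$ and $1$ on $C_2$, so
both components of $Y$ are Hopf surfaces. Since $B$ is simply connected
and the Chern class is nonzero, $\dim H^1(X,\bQ)=1$. On the other hand
$H^1(X_t,\bQ)$ has dimension $2$ and trivial monodromy. Thus the local
invariant cycle theorem fails, and $\boR f_*\bQ_X$ is not a direct sum
of shifted intersection complexes. Every smooth model dominating $X$
contains a surface bimeromorphic to a Hopf surface, so none of them is
K\"ahler.

\para{3.2. A filtration which does not split.}
Let $S=\bC^2\setminus\{0\}$ and $D=\{x=0\}$. Put $U_1=\{x\ne0\}$ and
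$U_2=\{y\ne0\}$. Let $E$ be an elliptic curve with flat coordinate $z$.
Glue $U_1\times E$ and $U_2\times E$ by $z_1=z_2+1/(xy)$. The resulting
bundle $f:X\to S$ is trivial over $U=U_1$, so (P) holds.

The form $dz$ defines an element of $\boH^0(S,F^1\DR_{\log}(\tV^1))$.
A splitting of $L$ would lift it to a closed logarithmic $1$-form on
$X$. This form would be $dz_1+\sigma_1=dz_2+\sigma_2$, with $\sigma_1$
holomorphic on $U_1$ and $\sigma_2$ logarithmic along $D$ on $U_2$.
Hence $d(1/xy)=\sigma_2-\sigma_1$. But the term $x^{-2}y^{-1}dx$ occurs
in the Laurent expansion of neither $\sigma_1$ nor $\sigma_2$. So $L$
does not split, and the condition in Theorem 1\,(ii) cannot be omitted.

\para{3.3. Remarks.}
(i) The existence of $\cL$ cannot be weakened to the projectivity of
the fibers in Theorem 1\,(ii)(b). For the Hopf surface over $\bP^1$
with $D=\emptyset$, the Leray spectral sequence does not degenerate. If
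$D$ is one point, the same map satisfies (P), and Corollary 2 applies.

\smallskip
(ii) We leave open whether Theorems 1 and 2 hold for K\"ahler fibers.
The arguments of (2.2) and (2.8) do not use projectivity, and (2.3)
has an analogue for a real class which is K\"ahler on the fibers. The
sections of $\cL$ are essential in (2.6), and through it in (2.7). A
K\"ahler version of (2.7) would give the K\"ahler version of
Theorem 2.

\end{document}
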